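\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Minimizing movements for nonlinear Darcy laws]{The continuum limit of minimizing movements for nonlinear and flux-limited Darcy laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

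\begin{abstract}
We prove convergence of the JKO scheme for spatially inhomogeneous energies when the quadratic cost is replaced by a family of costs that rescales to a convex Lagrangian. The limit obeys a Darcy law in which the velocity is a nonlinear function of the pressure gradient. The Hamiltonian need not be smooth, strictly convex or homogeneous, and it may have any growth from linear upward. The domain need not be convex, the energy need not be geodesically convex, and vacuum is allowed. For a large class of energies we also prove uniqueness of entropy solutions, so that the whole family of approximations converges. This answers a question of Jacobs, Kim and Tong, and it shows that Brenier's scheme for the relativistic heat equation converges for all data of finite entropy. The proof rests on a dissipation inequality that holds, without error terms, on each level set of the discrete pressure.
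\end{abstract}
\maketitle

\section{Introduction}

In non-Newtonian filtration, and in diffusion with a maximal speed, the velocity depends nonlinearly on the pressure gradient. Such flows are described by
\begin{equation*}
\left\{\begin{array}{l}
\rho_t-\nabla\cdot(\rho w)=0\quad\hbox{in }\Omega_T:=\Omega\times(0,T),\\
w\in\partial_\xi H(\nabla p,x),\qquad p=\partial_z s(\rho,x),
\end{array}\right.\leqno (P)
\end{equation*}
with initial density $\rho_0$ and no flux through $\partial\Omega$. Here $\Omega\subset\R^d$ is a bounded Lipschitz domain, $H(\xi,x)$ is convex in $\xi$, and the pressure $p$ is the first variation of the energy
\[
E(\rho)=\int_\Omega s(\rho(x),x)\,dx .
\]
The choice $H=|\xi|^2/2$ is the usual Darcy law.

\medskip

The variational approximation of $(P)$ goes back to Jordan, Kinderlehrer and Otto \cite{JKO}. Given a time step $\tau$ and a cost $c_\tau$, let $C_\tau(\rho,\bar\rho)$ be the infimum of $\int c_\tau(x,y)\,d\pi$ over the plans $\pi$ with first marginal $\rho$ and second marginal $\bar\rho$. One sets $\rho^{0,\tau}=\rho_0$ and iterates
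\begin{equation}\label{scheme}
\rho^{n+1,\tau}=\argmin_\rho\; E(\rho)+C_\tau(\rho,\rho^{n,\tau}).
\end{equation}
The cost naturally attached to $(P)$ is the action of the Lagrangian $L(v,x)=\sup_\xi\,(\xi\cdot v-H(\xi,x))$,
\begin{equation}\label{action}
c_\tau(x,y)=\inf\Big\{\int_0^\tau L(\gamma',\gamma)\,dt:\ \gamma\in W^{1,1}([0,\tau];\Ob),\ \gamma(0)=x,\ \gamma(\tau)=y\Big\}.
\end{equation}
Jacobs, Kim and Tong \cite{JKT} discovered that one step of \eqref{scheme} is an $L^1$-contraction for a wide class of costs and inhomogeneous energies. They used this to pass to the limit for the quadratic cost. They also observed that \eqref{action} formally leads to $(P)$, and they left open the convergence of the scheme when $\nabla_\xi H$ is nonlinear.

\medskip

Several special cases are known. Otto \cite{Otto96a} and Agueh \cite{Agueh} treated translation invariant costs of power growth on convex domains, under structural conditions on the energy such as geodesic convexity. Caillet and Santambrogio \cite{CS} removed geodesic convexity for the cost $|x-y|^q$ and $x$-independent energies, setting aside potentials and non-homogeneous costs. Lisini \cite{Lisini} and Ohta and Sturm \cite{OS} considered squared Riemannian and Finsler distances. Rankin and Wong \cite{RW} considered smooth costs for which the limit is a linear Fokker--Planck equation.

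When $H$ grows only linearly, the cost is infinite beyond a maximal speed, and solutions can carry jumps. The model case is the relativistic heat equation
\begin{equation}\label{rhe}
\rho_t=\nabla\cdot\Big(\frac{\rho\nabla\rho}{\sqrt{\rho^2+|\nabla\rho|^2}}\Big),
\end{equation}
which Brenier \cite{Brenier} derived formally from \eqref{scheme}. Andreu, Caselles and Maz\'on \cite{ACM} developed a theory of entropy solutions for such equations by other methods. McCann and Puel \cite{MP} constructed solutions of \eqref{rhe} from the scheme on convex domains, for data bounded away from zero and infinity. Their hypothesis excludes fronts that advance into vacuum, which are the characteristic feature of the model.

\medskip

Our goal is a convergence theorem that covers power growth, linear growth and everything between or beyond, in inhomogeneous media. We ask only that $\tau^{-1}c_\tau(x,x+\tau v)$ converge to $L(v,x)$, and we show that the limit depends on nothing else about the costs.

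The main difficulty is that the discrete pressure gradients converge only weakly, and for linear growth they concentrate on fronts. We avoid working with these gradients. Suppose that the optimal plan moves mass from $y$ to $x$. Then
\[
p(x)\ \le\ p(x)+c_\tau(x,y)\ \le\ p(y).
\]
The pressure levels crossed by this mass thus fall into two groups. Those in the first interval produce the term $L(w)$ in the dissipation, and those in the second produce $H(\nabla p)$. The second group is weighted by the old density, which is uncontrolled in the layer of width $\tau$ where a front moves. The key observation is that the convexity defect of the implicit step makes up the missing weight, level by level (Proposition \ref{prop:level}). The resulting inequality passes to the limit, and it is strong enough to give both the constitutive law and uniqueness.

We borrow several classical ideas. The splitting of the dissipation as $L+H$ is De Giorgi's (see \cite{AGS}). The dissipation measure in the level variable comes from the kinetic formulation \cite{CP}, and its description through the subgraph of $p$ from the calibration method \cite{ABD}. Entropies built on stationary states appear in \cite{AP}, and entropy inequalities that charge the jump set in \cite{ACM}. We also use the convexity argument of Alt and Luckhaus \cite{AL} and the doubling of variables of Kruzhkov \cite{Kru} and Otto \cite{Otto96b}.

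\subsection{Assumptions and main results}
Throughout the paper the energy density satisfies
\begin{enumerate}[label=(s\arabic*)]
\item\label{s1} $s$ is continuous on $[0,\infty)\times\Ob$ and $s(0,x)=0$. For each $x$, the function $s(\cdot,x)$ is strictly convex, superlinear, and differentiable on $(0,\infty)$.
\end{enumerate}
We write $\partial_zs(0,x)\in[-\infty,\infty)$ for the right derivative, and $X=\{\rho\in L^1(\Omega):\rho\ge0,\ E(\rho)<\infty\}$. Let $a(k,x)$ be the density with pressure $k$. That is, $a(\cdot,x)$ is the inverse of $\partial_zs(\cdot,x)$, extended by $0$ for $k\le\partial_zs(0,x)$. For uniqueness we will also assume
\begin{enumerate}[label=(s\arabic*),start=2]
\item\label{s2} for each $N>1$ there is $\lambda_N>0$ such that $s(z,x)-\lambda_Nz^2$ is convex in $z\in[1/N,N]$ for all $x$;
\item\label{s3} $\partial_zs(0,x)$ does not depend on $x$.
\end{enumerate}

The Hamiltonian is always assumed to satisfy
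\begin{enumerate}[label=(h\arabic*)]
\item\label{h1} $H:\R^d\times\Ob\to[0,\infty)$ is continuous, convex in $\xi$, and $H(0,x)=0$;
\item\label{h2} $H(\xi,x)\ge r_0|\xi|-\ell_0$ for some $r_0,\ell_0>0$;
\item\label{h3} $H(\xi,x)\le(1+\omega(|x-y|))H(\xi,y)+\omega(|x-y|)$ for a nondecreasing $\omega$ with $\omega(0+)=0$.
\end{enumerate}
The time step ranges over a subset of $(0,1]$ accumulating at $0$, and the costs satisfy
\begin{enumerate}[label=(c\arabic*)]
\item\label{c1} $c_\tau:\Ob\times\Ob\to[0,\infty]$ is lower semi-continuous and $c_\tau(x,x)=0$. For each $R$ there is $C_R$, independent of $\tau$, with $c_\tau(x,y)\ge R|x-y|-C_R\tau$.
\item\label{c2} If $\tau\to0$, $x_\tau\to x$ and $(y_\tau-x_\tau)/\tau\to v$, then $\liminf\tau^{-1}c_\tau(x_\tau,y_\tau)\ge L(v,x)$. If moreover $x\in\Omega$ and $v$ is interior to $\{L(\cdot,x)<\infty\}$, then $\tau^{-1}c_\tau(x_\tau,y_\tau)\to L(v,x)$.
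\end{enumerate}
The action \eqref{action} always has these properties (Lemma \ref{lem:action}).

\begin{remark}
Let $f>0$ and $V$ be continuous on $\Ob$. Then $f(x)z^m$ with $m>1$ and $f(x)z\ln z+V(x)z$ satisfy \ref{s1}--\ref{s3}, while $f(x)z^m+V(x)z$ satisfies \ref{s1}--\ref{s2}. Condition \ref{h3} holds for $f(x)H_0(\xi)$, whatever the growth of $H_0$. It also holds for $|A(x)\xi|^q$ with $q\ge1$ and for $\sqrt{1+|A(x)\xi|^2}-1$, where $A$ is a continuous field of invertible matrices.
\end{remark}

We now define solutions. Given $\rho$, set
\[
p=\partial_zs(\rho,x),\qquad \chi(k,x,t)=\mathbf 1_{\{p(x,t)>k\}},\qquad O_T=\{(k,x,t)\in\R\times\Omega_T:a(k,x)>0\}.
\]
A \emph{test function} is a function $\Theta(k,x,t)\in C^1(\R\times\R^d\times\R)$ that vanishes for $t$ outside a compact subset of $(0,T)$, with $\partial_k\Theta\ge0$ everywhere and $\partial_k\Theta=0$ for large $|k|$. It need not vanish on $\partial\Omega$. The associated entropy is
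\begin{equation}\label{S}
S(r,x,t)=\int_0^r\Theta(\partial_zs(z,x),x,t)\,dz .
\end{equation}

\begin{definition}\label{def}
A nonnegative $\rho\in C([0,T];L^1(\Omega))\cap L^\infty(\Omega_T)$ is an \emph{entropy solution} of $(P)$ if there are a vector field $w$ with $\rho L(w,x)\in L^1(\Omega_T)$, and a measure $\fn\ge0$ on $O_T$ that is finite on sets where $k$ is bounded, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $L(v,\cdot)\le\ell<\infty$ on an open set $U\subset\Omega$, then, as distributions on $O_T\cap\{x\in U\}$,
\begin{equation}\label{D}
v\cdot\nabla_x\chi+\ell\,\partial_k\chi\le \fn/a .
\end{equation}
\item For every test function,
\begin{equation}\label{EI}
\int_{\Omega_T}\Big(-\partial_tS(\rho,x,t)+\rho w\cdot\nabla_x\Theta(p,x,t)+\rho L(w,x)\,\partial_k\Theta(p,x,t)\Big)dx\,dt+\int\partial_k\Theta\,d\fn\le0 .
\end{equation}
\end{enumerate}
\end{definition}

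The derivatives in \eqref{EI} are partial derivatives. If $p$ is smooth, the smallest measure allowed by \eqref{D} is $\rho H(\nabla p,x)\,\delta_{\{k=p\}}\,dx\,dt$. For a classical solution, \eqref{EI} is then the chain rule combined with $w\cdot\nabla p=L(w,x)+H(\nabla p,x)$. If $p$ jumps, \eqref{D} forces dissipation on the jump set at every level between the two traces.

\begin{theorem}[Convergence]\label{thm:conv}
Let $\rho_0\in L^\infty(\Omega)$ be nonnegative. Set $\rho^\tau(0)=\rho_0$ and $\rho^\tau(t)=\rho^{n+1,\tau}$ for $n\tau<t\le(n+1)\tau$. Every sequence $\tau\to0$ has a subsequence along which
\[
\sup_{0\le t\le T}\norm{\rho^\tau(t)-\rho(t)}_{L^1(\Omega)}\to0,
\]
where $\rho$ is an entropy solution with $\rho(0)=\rho_0$.
\end{theorem}

\begin{theorem}[Darcy's law]\label{thm:darcy}
Every entropy solution solves $(P)$ in the following sense.
\begin{enumerate}[label=(\alph*)]
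\item $\int_{\Omega_T}\rho\,(\phi_t-w\cdot\nabla\phi)=0$ for all $\phi\in C^1_c(\R^d\times(0,T))$.
\item Let $B\Subset\Omega$ be a ball and $J$ a compact interval with $a>0$ on $J\times\overline B$. If $\theta$ is smooth and nondecreasing, with $\theta'$ supported in $J$, then $\int_0^T|D\theta(p(\cdot,t))|(B)\,dt<\infty$. If $H$ is superlinear in $\xi$, then $\theta(p)\in L^1(0,T;W^{1,1}(B))$.
\item Almost everywhere in $\{\rho>0\}$, the pressure has an approximate spatial gradient $\nabla p$, and $w\in\partial_\xi H(\nabla p,x)$.
\end{enumerate}
\end{theorem}

For $H$ of linear growth, (a)--(c) do not determine the solution, since any time-independent step function $p$ satisfies them with $w=0$. The entropy inequality does determine it.

\begin{theorem}[Uniqueness]\label{thm:unique}
Assume also \ref{s2}--\ref{s3}. For each nonnegative $\rho_0\in L^\infty(\Omega)$ there is exactly one entropy solution $\rho(t)=\mathcal S_t\rho_0$ with this initial value. The maps $\mathcal S_t$ extend to a semigroup on the nonnegative functions in $L^1(\Omega)$, and
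\[
\norm{(\mathcal S_t\rho_0-\mathcal S_t\tilde\rho_0)_+}_{L^1(\Omega)}\le\norm{(\rho_0-\tilde\rho_0)_+}_{L^1(\Omega)} .
\]
For every $\rho_0\in X$ and every family of costs satisfying \ref{c1}--\ref{c2}, the whole family $\rho^\tau(t)$ converges to $\mathcal S_t\rho_0$ in $L^1(\Omega)$, uniformly on $[0,T]$.
\end{theorem}

\begin{cor}\label{cor:stab}
Assume \ref{s1}--\ref{s3}. Let $H_j$ and $H$ each satisfy \ref{h1}--\ref{h3}, with $H_j\to H$ locally uniformly on $\R^d\times\Ob$. Then the entropy solutions with a given initial value converge in $C([0,T];L^1(\Omega))$.
\end{cor}

\begin{remark}
Here are four applications.
\begin{enumerate}
\item For $H=\sqrt{1+|\xi|^2}-1$ and $s=z\ln z$, Brenier's scheme for \eqref{rhe} converges on any bounded Lipschitz domain, for all data of finite entropy. Corollary \ref{cor:stab} includes the limit of infinite light speed, studied by Caselles \cite{Cas}.
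\item For $H=|\xi|$, each step minimizes $E$ over a ball of radius $\tau$ in the $\infty$-Wasserstein distance. The limit is $\rho_t=\nabla\cdot(\rho\nabla p/|\nabla p|)$.
\item Let $d_\ve$ be the distance of a periodic Riemannian metric $g(x/\ve)$. Then $d_\ve(x,y)=\norm{x-y}_g+O(\ve)$, where $\norm{\cdot}_g$ is the stable norm \cite{Bur}. If $\ve=o(\tau)$, the costs $d_\ve^2/2\tau$ satisfy \ref{c1}--\ref{c2} with $L=\norm{v}_g^2/2$. Thus quadratic Riemannian schemes can have a nonlinear Darcy law as their limit. See \cite{DGW} for the homogenization of time-discrete flows.
\item Let $\Omega$ be a cube, let $L$ and $s$ be independent of $x$, and let $[x]$ be the center of the cell containing $x$ in a grid of mesh $o(\tau)$. The lower semi-continuous envelopes of $\tau L(([y]-[x])/\tau)$ satisfy \ref{c1}--\ref{c2}. This covers fully discrete schemes, which were studied for the quadratic cost in \cite{HS}.
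\end{enumerate}
\end{remark}

\begin{remark}
Our class of energies is not comparable with that of \cite{JKT}. We need no derivative in $x$, but we need continuity in $x$ and differentiability in $z$, so hard density constraints are excluded. Without \ref{s3}, we prove uniqueness only when some solution stays bounded away from zero (Proposition \ref{prop:stab}). Definition \ref{def} is in the spirit of \cite{ACM}, but we neither use nor prove an equivalence with the definition given there.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects facts about $s$, $L$ and $c_\tau$. Sections \ref{sec:step} and \ref{sec:level} concern a single step: they establish the optimality condition, the $L^1$-contraction and the level set inequality. Section \ref{sec:compact} proves compactness. Theorems \ref{thm:conv} and \ref{thm:darcy} are proved in section \ref{sec:limit}, and Theorem \ref{thm:unique} and its corollary in section \ref{sec:unique}.

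\section{Preliminary Results}\label{sec:prelim}

\subsection{Properties of the energy}
By convexity and \ref{s1}, $\partial_zs$ is continuous on $(0,\infty)\times\Ob$. For $z>0$, the numbers $z-a(k,x)$ and $\partial_zs(z,x)-k$ have the same sign. Hence $a$ is continuous on $\R\times\Ob$, and $\chi=\mathbf 1_{\{\rho>a\}}$ in $O_T$. By Dini's theorem $s$ is superlinear uniformly in $x$. Consequently $E$ is bounded below and its sublevel sets are weakly compact in $L^1(\Omega)$.

\subsection{Properties of the Lagrangian and of the costs}
By \ref{h1}--\ref{h2}, $L$ is lower semi-continuous and uniformly superlinear, $L\ge L(0,x)=0$, and $L(v,x)\le\ell_0$ for $|v|\le r_0$. In particular $\rho w\in L^1(\Omega_T)$ in Definition \ref{def}. Taking Legendre transforms in \ref{h3} gives
\begin{equation}\label{shiftL}
L\Big(\frac{v}{1+\omega(r)},y\Big)\le\frac{L(v,x)+\omega(r)}{1+\omega(r)}\qquad\text{if }|x-y|\le r .
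\end{equation}
Let $\mathcal D$ be the set of $(v,x)\in\R^d\times\Omega$ with $v$ interior to $\{L(\cdot,x)<\infty\}$. By \eqref{shiftL} and the continuity of convex functions in the interior of their domains, $L$ is upper semi-continuous at the points of $\mathcal D$. So $\mathcal D$ is open and $L$ is continuous on it.

Arguing by contradiction along sequences, we obtain from \ref{c1}--\ref{c2} two uniform statements. As $\tau\to0$,
\begin{align}
\tau^{-1}c_\tau(y-\tau v,y)&\to L(v,y)&&\text{locally uniformly in }\mathcal D,\label{upper}\\
\tau^{-1}c_\tau(x,y)&\ge\xi\cdot\tfrac{y-x}{\tau}-H(\xi,x)-o(1)&&\text{uniformly for }|\xi|\le N,\ c_\tau(x,y)\le N\tau .\label{lower}
\end{align}
For \eqref{lower}, note that $|y-x|\le(N+C_1)\tau$ in the stated range.

\begin{lemma}\label{lem:action}
The costs \eqref{action} satisfy \ref{c1}--\ref{c2}. The same holds along a sequence $\tau\to0$ if $c_\tau$ is the action of the Lagrangian $L_\tau$ of a Hamiltonian $H_\tau$, where $H_\tau$ satisfies \ref{h1} and $H_\tau\to H$ locally uniformly.
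\end{lemma}
\begin{proof}
We treat both cases at once, with $H_\tau=H$ in the first. Fenchel's inequality gives $R|\gamma'|\le L_\tau(\gamma',\gamma)+C_R$, which implies the bound in \ref{c1}. It also makes the velocities of paths with bounded action equi-integrable, so $c_\tau$ is lower semi-continuous by the direct method.

A path from $x$ with action at most $N\tau$ stays within $(N+C_1)\tau$ of $x$. Its action is at least $\xi\cdot(y-x)-\int_0^\tau H_\tau(\xi,\gamma)\,dt$ for every $\xi$. This gives the lower bound in \ref{c2}.

For the upper bound we use straight segments, so it suffices to know that $L_\tau\to L$ locally uniformly in $\mathcal D$. On a compact subset of $\mathcal D$ we have $\xi\cdot v-H(\xi,x)\le C-|\xi|/C$. Hence, for small $\tau$, the concave function $\xi\cdot v-H_\tau(\xi,x)$ is negative on a fixed large sphere. It vanishes at $0$, so its maximum is attained inside that sphere. The convergence follows.
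\end{proof}

\begin{lemma}\label{lem:shift}
Let $\rho$ be an entropy solution, $x\in\Ob$, $L(v,x)<\infty$ and $r>0$. On the part of $O_T$ that lies over $B_r(x)$,
\[
v\cdot\nabla\chi+\big(L(v,x)+\omega(r)\big)\partial_k\chi\le(1+\omega(r))\,\fn/a .
\]
\end{lemma}
\begin{proof}
Apply \eqref{D} with $U=\Omega\cap B_r(x)$ to the vector and the bound in \eqref{shiftL}.
\end{proof}

\section{Properties of the One-Step Problem}\label{sec:step}

In this section and the next, $\tau$ is fixed and $c=c_\tau$. Let $\bar\rho\in X$. The functional $E+C_\tau(\cdot,\bar\rho)$ is finite at $\bar\rho$, weakly lower semi-continuous and strictly convex. It therefore has a unique minimizer $\rho\in X$. Let $\pi$ be an optimal plan, with disintegration $\pi=\pi_y(dx)\,\bar\rho(y)\,dy$, and let $p=\partial_zs(\rho,x)$. For $\pi$-a.e.\ $(x,y)$, both $p(x)$ and $c(x,y)$ are finite.

Since $c$ may be infinite and need not be twisted, we cannot rely on optimal maps or Kantorovich potentials. The next lemma replaces them.

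\begin{lemma}\label{lem:opt}
Let $\lambda$ be a finite measure on triples $(x,x',y)\in\Omega^3$. Suppose that its $(x,y)$-marginal is at most $\pi$ and that its $x'$-marginal is absolutely continuous. Then, $\lambda$-a.e.\ on $\{c(x',y)<\infty\}$,
\[
p(x)+c(x,y)\le p(x')+c(x',y).
\]
\end{lemma}
\begin{proof}
Suppose not. For a large $N$ we can restrict $\lambda$ to a set of positive measure on which the inequality fails, $c(x',y)\le N$, $1/N\le\rho(x)\le N$ and $\rho(x')\le N$. After a further restriction, its $x$- and $x'$-marginals have bounded densities $\alpha$ and $\beta$.

For small $\ve>0$, subtract from $\pi$ the $(x,y)$-marginal of $\ve\lambda$ and add its $(x',y)$-marginal. The result is a plan between $\rho+\ve(\beta-\alpha)$ and $\bar\rho$. The difference quotients of $s(\rho+\ve(\beta-\alpha),x)$ are bounded above and decrease to $p(\beta-\alpha)$ as $\ve\downarrow0$. Minimality and monotone convergence give
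\[
0\le\int\big(p(x')+c(x',y)-p(x)-c(x,y)\big)\,d\lambda<0,
\]
a contradiction.
\end{proof}

The contraction principle below is due to \cite{JKT} for twisted $C^1$ costs, and it was extended to continuous costs by L\'eger and Sylvestre \cite{LS}. The proof is that of \cite[Lemmas 4.1 and 4.2]{JKT}, with plans in place of maps.

\begin{prop}\label{prop:contr}
If $\rho_i$ is the minimizer for $\bar\rho_i\in X$, $i=1,2$, then
\[
\norm{(\rho_1-\rho_2)_+}_{L^1(\Omega)}\le\norm{(\bar\rho_1-\bar\rho_2)_+}_{L^1(\Omega)} .
\]
For each $k\in\R$, the bounds $\bar\rho\le a(k,\cdot)$ and $\bar\rho\ge a(k,\cdot)$ are each inherited by $\rho$.
\end{prop}
\begin{proof}
Let $\lambda=\pi_{1,y}(dx_1)\,\pi_{2,y}(dx_2)\min(\bar\rho_1,\bar\rho_2)(y)\,dy$. Applying Lemma \ref{lem:opt} to both problems, we find that $\lambda$-a.e.
\[
p_1(x_1)+c(x_1,y)\le p_1(x_2)+c(x_2,y),\qquad p_2(x_2)+c(x_2,y)\le p_2(x_1)+c(x_1,y),
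\]
with all terms finite. Adding gives $(p_1-p_2)(x_1)\le(p_1-p_2)(x_2)$. Let $U=\{\rho_1>\rho_2\}=\{p_1>p_2\}$. Then $x_1\in U$ implies $x_2\in U$, and so
\[
\int_U\rho_1-\norm{(\bar\rho_1-\bar\rho_2)_+}_{L^1}\le\lambda(x_1\in U)\le\lambda(x_2\in U)\le\int_U\rho_2 .
\]
Finally, $a(k,\cdot)$ minimizes $E$ among the densities with the same mass. It is therefore fixed by the step, and the last assertion follows.
\end{proof}

\section{Dissipation on Level Sets}\label{sec:level}

With the notation of the previous section, put $\chi(k,y)=\mathbf 1_{\{p(y)>k\}}$ and define
\begin{equation}\label{ndef}
\fn(k,y):=\frac{\chi(k,y)}{\tau}\Big[\big(a(k,y)-\bar\rho(y)\big)_++\bar\rho(y)\,\pi_y\big(\{x:p(x)+c(x,y)\le k\}\big)\Big].
\end{equation}
The second term comes from the transport and the first from the convexity of the entropy. Only their sum has the lower bound that we need.

\begin{prop}\label{prop:level}
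\begin{enumerate}[label=(\alph*)]
\item Let $\Theta(k,x)$ be $C^1$, with $\partial_k\Theta\ge0$ and $\partial_k\Theta=0$ for large $|k|$, and define $S$ by \eqref{S}. Then
\begin{multline}\label{onestep}
\int_\Omega\big(S(\rho,x)-S(\bar\rho,x)\big)dx+\tau\int_{\R\times\Omega}\partial_k\Theta\;\fn\,dk\,dy\\
+\int\big(\Theta(p(x)+c(x,y),y)-\Theta(p(x),x)\big)d\pi\le0 .
\end{multline}
\item Suppose that $y-\tau v\in\Omega$ and $c(y-\tau v,y)\le\tau\ell$ for all $y$ in a Borel set $A\subset\Omega$. Then for a.e.\ $y\in A$ and all $k$,
\begin{equation}\label{Ddisc}
\fn(k,y)\ge a(k,y)\,\frac{\chi(k,y)-\chi(k-\tau\ell,y-\tau v)}{\tau}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
At a fixed point of $\Omega$, Fubini's theorem gives
\begin{align*}
S(\bar\rho)-S(\rho)-\Theta(p)(\bar\rho-\rho)&=\int_\rho^{\bar\rho}\big(\Theta(\partial_zs(z))-\Theta(p)\big)dz\\
&=\int_\R\partial_k\Theta\,\big[\chi\,(a-\bar\rho)_++(1-\chi)(\bar\rho-a)_+\big]dk .
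\end{align*}
We discard the last term, which is nonnegative, and integrate over $\Omega$. Since $\pi$ has marginals $\rho$ and $\bar\rho$,
\[
\int_\Omega\big(S(\rho)-S(\bar\rho)\big)+\int\partial_k\Theta\,\chi\,(a-\bar\rho)_+\,dk\,dy+\int\big(\Theta(p(y),y)-\Theta(p(x),x)\big)d\pi\le0 .
\]
Lemma \ref{lem:opt} with $x'=y$ shows that $p(x)+c(x,y)\le p(y)$ for $\pi$-a.e.\ $(x,y)$. Hence
\[
\Theta(p(y),y)=\Theta(p(x)+c(x,y),y)+\int_\R\partial_k\Theta(k,y)\,\chi(k,y)\,\mathbf 1_{\{p(x)+c(x,y)\le k\}}\,dk ,
\]
and (a) follows.

For (b), use Lemma \ref{lem:opt} with $x'=y-\tau v$. For a.e.\ $y\in A$ with $\bar\rho(y)>0$, it gives $p(x)+c(x,y)\le p(y-\tau v)+\tau\ell$ for $\pi_y$-a.e.\ $x$. The right side of \eqref{Ddisc} can be positive only if $p(y-\tau v)+\tau\ell\le k<p(y)$. In that case, whether or not $\bar\rho(y)$ vanishes,
\[
\tau\fn(k,y)=(a(k,y)-\bar\rho(y))_++\bar\rho(y)\ge a(k,y).\qedhere
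\]
\end{proof}

\section{The Minimizing Movement Scheme and Compactness}\label{sec:compact}

Let $\rho_0\ge0$ be bounded, and choose $k_1$ with $a(k_1,\cdot)\ge\norm{\rho_0}_{L^\infty}+1$. By Proposition \ref{prop:contr}, $\rho^\tau\le a(k_1,\cdot)$. For $n\tau<t\le(n+1)\tau$, let $p^\tau$, $\chi^\tau$, $\fn^\tau$ and $\pi^\tau_t$ be the objects attached to the step from $\rho^{n,\tau}$ to $\rho^{n+1,\tau}$. Let $\Pi^\tau=\pi^\tau_t(dx,dy)\,dt$ on $\Omega\times\Omega\times(0,T)$.

We record three estimates. Using $\rho^{n,\tau}$ as a competitor in \eqref{scheme} and summing over $n$, we get
\begin{equation}\label{energy}
\int\tau^{-1}c_\tau\,d\Pi^\tau\le E_0:=E(\rho_0)-\inf E .
\end{equation}
By \ref{c1}, it follows that for every Borel set $A$ and every $R>0$,
\begin{equation}\label{equi}
\int_A\frac{|y-x|}{\tau}\,d\Pi^\tau\le\frac{E_0}{R}+C_R\,\Pi^\tau(A),
\end{equation}
after renaming $C_R$. Next take $\Theta=\Theta(k)\ge0$ in \eqref{onestep}. The last term is then nonnegative and the first telescopes. Hence, for every bounded interval $J$,
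\begin{equation}\label{nbound}
\int_{J\times\Omega_T}\fn^\tau\le(|J|+1)\norm{\rho_0}_{L^1}.
\end{equation}

\begin{prop}\label{prop:compact}
Every sequence $\tau\to0$ has a subsequence along which $\rho^\tau(t)\to\rho(t)$ in $L^1(\Omega)$, uniformly on $[0,T]$, for some bounded $\rho\in C([0,T];L^1(\Omega))$.
\end{prop}
\begin{proof}
\emph{Time translations.} We claim that $\norm{\rho^{j,\tau}-\rho_0}_{L^1}\to0$ whenever $j\tau\to0$. By \eqref{equi}, for $\phi\in C^1_c(\R^d)$,
\[
\Big|\int_\Omega\phi\,(\rho^{j,\tau}-\rho_0)\Big|\le\norm{\nabla\phi}_{L^\infty}\Big(\frac{E_0}{R}+C_R\,j\tau\norm{\rho_0}_{L^1}\Big).
\]
Thus $\rho^{j,\tau}\to\rho_0$ weakly-$*$ in $L^\infty$. Since $E(\rho^{j,\tau})\le E(\rho_0)$ and $E$ is weakly lower semi-continuous,
\[
\tfrac12E(\rho^{j,\tau})+\tfrac12E(\rho_0)-E\big(\tfrac12(\rho^{j,\tau}+\rho_0)\big)\to0 .
\]
The integrand is nonnegative. By strict convexity and compactness, it has a positive lower bound wherever $|\rho^{j,\tau}-\rho_0|\ge\ve$. This proves the claim. Proposition \ref{prop:contr} gives $\norm{\rho^{n+j,\tau}-\rho^{n,\tau}}_{L^1}\le\norm{\rho^{j,\tau}-\rho_0}_{L^1}$. So there is a modulus $\varpi$ with
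\begin{equation}\label{timeeq}
\norm{\rho^\tau(t)-\rho^\tau(t')}_{L^1}\le\varpi(|t-t'|+\tau).
\end{equation}

\emph{Space translations.} Fix $\ve\in(0,1)$ and $x_0\in\Omega$. Let $k_0=\partial_zs(\ve/2,x_0)$, and let $B\Subset\Omega$ be a ball centered at $x_0$ on which $\ve/4\le a(k_0,\cdot)\le\ve$. Set $u^\tau=\max(p^\tau,k_0)\in[k_0,k_1]$. By \eqref{upper}, for small $\tau$ the inequality \eqref{Ddisc} holds in $B$ for all $|v|\le r_0/2$, with $\ell=\ell_0+1$. Dividing by $a$ and integrating over $k\in(k_0,k_1)$, we obtain
\[
\big(u^\tau(y,t)-u^\tau(y-\tau v,t)\big)_+\le\tau\ell+\frac{4\tau}{\ve}\int_{k_0}^{k_1}\fn^\tau(k,y,t)\,dk .
\]
By \eqref{nbound}, the integral of the right side over $B\times(0,T)$ is $O(\tau)$. Write a small vector $h$ as $j\tau v$ with $|v|\le r_0/2$ and $j\le2|h|/(r_0\tau)+1$, and use both $v$ and $-v$. On the concentric ball $B'$ of half the radius, we get
\[
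\int_0^T\!\!\int_{B'}|u^\tau(y+h,t)-u^\tau(y,t)|\,dy\,dt\le C(|h|+\tau).
\]
Now $a$ is uniformly continuous on $[k_0,k_1]\times\Ob$, and $0\le a(u^\tau,\cdot)-\rho^\tau\le\ve$ in $B$. Cover a set $\Omega'\Subset\Omega$ by finitely many such balls $B'$, and then let $\ve\to0$. This gives
\[
\lim_{r\to0}\ \limsup_{\tau\to0}\ \sup_{|h|\le r}\int_0^T\!\!\int_{\Omega'}|\rho^\tau(y+h,t)-\rho^\tau(y,t)|\,dy\,dt=0 .
\]
With \eqref{timeeq} and the $L^\infty$ bound, the Riesz--Fr\'echet--Kolmogorov theorem yields a subsequence converging in $L^1(\Omega_T)$. By \eqref{timeeq} the convergence is uniform in time and the limit is continuous.
\end{proof}

\section{Convergence to the Continuum Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Take a subsequence as in Proposition \ref{prop:compact}, converging also a.e.\ in $\Omega_T$. Then $p^\tau\to p$ a.e.\ in $\{\rho>0\}$, and $\chi^\tau\to\chi$ a.e.\ in $O_T$. By \eqref{nbound} we may assume that $\fn^\tau\to\fn$ vaguely in $O_T$, where $\fn$ is finite on sets with $k$ bounded.

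Let $m^\tau$ be the density of the $(x,t)$-marginal of $\frac{y-x}{\tau}\Pi^\tau$. By \eqref{equi}, $\int_A|m^\tau|\le E_0/R+C_R\int_A\rho^\tau$ for $A\subset\Omega_T$. So $m^\tau$ is equi-integrable, and it tends to $0$ in $L^1(\{\rho=0\})$. Along a further subsequence, $m^\tau\rightharpoonup\rho w$ in $L^1(\Omega_T)$ for some vector field $w$.

\emph{Proof of \eqref{D}.} Let $L(v,\cdot)\le\ell$ on $U$, and let $\ve\in(0,1)$. Since $L$ is finite near $v=0$, convexity shows that $((1-\ve)v,y)\in\mathcal D$ and $L((1-\ve)v,y)\le\ell$ for $y\in U$. By \eqref{upper}, the inequality \eqref{Ddisc} holds for the pair $((1-\ve)v,\ell+\ve)$ on any compact subset of $U$, once $\tau$ is small. Divide it by $a$ and integrate against a nonnegative $\phi\in C_c^\infty(O_T\cap\{x\in U\})$. Move the difference quotient onto $\phi$, and let $\tau\to0$ and then $\ve\to0$. This gives \eqref{D}.

\emph{Proof of \eqref{EI}.} Apply \eqref{onestep} at time $t$ with $\Theta(\cdot,\cdot,t)$, divide by $\tau$, and integrate in $t$. The first term becomes
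\[
\int_{\Omega_T}\frac{S(\rho^\tau,x,t)-S(\rho^\tau,x,t+\tau)}{\tau}\ \longrightarrow\ -\int_{\Omega_T}\partial_tS(\rho,x,t).
\]
The lower limit of the second term is at least $\int\partial_k\Theta\,d\fn$. The third term is $\int Q^\tau d\Pi^\tau$, where
\[
Q^\tau=\tau^{-1}\big(\Theta(p^\tau(x,t)+c_\tau(x,y),y,t)-\Theta(p^\tau(x,t),x,t)\big).
\]
Fix $\xi\in C(\overline{\Omega_T};\R^d)$. With $v=(y-x)/\tau$, and with the derivatives of $\Theta$ evaluated at $(p^\tau(x,t),x,t)$, set
\[
G^\tau=v\cdot\nabla_x\Theta+\big(\xi\cdot v-H(\xi,x)\big)\partial_k\Theta .
\]
On $\{c_\tau\le N\tau\}$, Taylor's formula and \eqref{lower} give $Q^\tau\ge G^\tau-o(1)$ uniformly. Elsewhere $Q^\tau\ge-C|v|$ because $\partial_k\Theta\ge0$, and $G^\tau\le C|v|$ because $H\ge0$. By \eqref{energy} and \eqref{equi}, the integral of $|v|$ over $\{c_\tau>N\tau\}$ is at most $E_0/R+C_RE_0/N$. Letting $N\to\infty$ and then $R\to\infty$, we conclude that
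\[
\liminf_{\tau\to0}\int Q^\tau d\Pi^\tau\ge\lim_{\tau\to0}\int G^\tau d\Pi^\tau=\int_{\Omega_T}\rho\Big(w\cdot\nabla_x\Theta+\big(\xi\cdot w-H(\xi,x)\big)\partial_k\Theta\Big).
\]
For the last equality, note that $\int G^\tau d\Pi^\tau$ is linear in $(m^\tau,\rho^\tau)$, with bounded coefficients that converge a.e.\ in $\{\rho>0\}$.

We now take the supremum over $\xi$. By Lusin's theorem we may use bounded measurable fields. Since $L(v,x)=\sup_{\xi\in\mathbb Q^d}(\xi\cdot v-H(\xi,x))$, monotone convergence then replaces $\xi\cdot w-H(\xi,x)$ by $L(w,x)$. This proves \eqref{EI}. The same argument, with $\tau^{-1}c_\tau$ in place of $Q^\tau$, gives $\int\rho L(w,x)\le E_0$.
\end{proof}

It remains to identify $w$. The entropy inequality bounds the entropy production from below by $L(w)+H(\nabla p)$. We will bound it from above by $w\cdot\nabla p$, up to a singular measure.

\begin{proof}[Proof of Theorem \ref{thm:darcy}]
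Part (a) is \eqref{EI} with $\Theta=\pm\phi(x,t)$.

Let $B$, $J$ and $\theta$ be as in (b). On $B\times(0,T)$ set $u=\theta(p)$ and $g=\theta'(p)$, and let $\fm$ be the $(x,t)$-marginal of $\theta'(k)\,\fn/a$. This is a finite measure, and we write $\fm=\fm^a\,dx\,dt+\fm^s$ for its Lebesgue decomposition. Testing \eqref{D} with $\theta'(k)\phi(x,t)$ gives
\[
v\cdot D_xu\le\ell g+\fm\qquad\text{whenever }L(v,\cdot)\le\ell\text{ on }B .
\]
The choice $v=\pm r_0e_i$ shows that $D_xu$ is a finite measure, which is equivalent to the first assertion of (b). If $H$ is superlinear, then $\mathcal D=\R^d\times\Omega$, and so $v\cdot D^s_xu\le\fm^s$ for all $v$. Hence the singular part $D_x^su$ vanishes. This proves (b).

Functions of bounded variation are approximately differentiable a.e., and their approximate gradient is the density of their derivative \cite[Theorem 3.83]{AFP}. So $p$ has an approximate spatial gradient a.e.\ in $\{g>0\}$, and there the density $\nabla u$ of $D_xu$ equals $g\nabla p$.

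Let a superscript $\ve$ denote mollification in $(x,t)$ at scale $\ve$. By Lemma \ref{lem:shift}, at points at distance more than $\ve$ from the boundary of $B\times(0,T)$,
\begin{equation}\label{moll}
v\cdot\nabla u^\ve\le\big(L(v,x)+\omega(\ve)\big)g^\ve+(1+\omega(\ve))\,\fm^\ve\qquad\text{whenever }L(v,x)<\infty .
\end{equation}
Let $\ve\to0$ at a Lebesgue point, and take the supremum over $v$. We get
\begin{equation}\label{ma}
g\,H(\nabla p,x)\le\fm^a\qquad\text{a.e.\ in }\{g>0\}.
\end{equation}

Fix a nonnegative $\psi\in C_c^\infty(B\times(0,T))$. Put $m=\rho w$, $a_J(x)=a(\min J,x)$ and $e=\int_0^\rho\theta(\partial_zs(z,x))\,dz$. Then \eqref{EI} with $\Theta=\theta(k)\psi(x,t)$ gives
\begin{equation}\label{prod}
\int\psi\rho gL(w,x)+\int\psi a_J\,d\fm\ \le\ I:=\int\big(e\,\psi_t-u\,m\cdot\nabla\psi\big).
\end{equation}
By convexity, $e(t+h)-e(t)\ge u(t)\big(\rho(t+h)-\rho(t)\big)$, so
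\[
\int e\,\psi_t\le\liminf_{h\downarrow0}\Big(-\int\psi u\,\frac{\rho(t+h)-\rho(t)}{h}\Big).
\]
Choose $\ve=\ve(h)\to0$ so fast that replacing $u$ by $u^\ve$ changes the last integral by $o(1)$. Let a subscript $h$ denote the time average over $(t,t+h)$. By (a), the expression in parentheses then becomes $\int m_h\cdot\nabla(\psi u^\ve)$. Therefore
\[
I\le\liminf_{h\downarrow0}\int\psi\,m_h\cdot\nabla u^\ve .
\]
Use \eqref{moll} with $v=w(x,t')$, multiply by $\rho(x,t')\le M:=\norm{\rho}_{L^\infty}$, and average in $t'$. This gives
\[
m_h\cdot\nabla u^\ve\le b_h:=\big((\rho L(w,x))_h+M\omega(\ve)\big)g^\ve+M(1+\omega(\ve))\,\fm^\ve .
\]
Along a sequence $h\to0$ we have, almost everywhere, $m_h\cdot\nabla u^\ve\to m\cdot\nabla u$ and $b_h\to b:=\rho gL(w,x)+M\fm^a$. Moreover $\int\psi b_h\to\int\psi b+M\int\psi\,d\fm^s$. Fatou's lemma, applied to $b_h-m_h\cdot\nabla u^\ve$, yields
\[
I\le\int\psi\,m\cdot\nabla u+M\int\psi\,d\fm^s .
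\]
Insert this in \eqref{prod}. Since $\psi$ is arbitrary and $\fm^s$ is singular, $\rho gL(w,x)+a_J\fm^a\le m\cdot\nabla u$ a.e. With \eqref{ma}, we obtain
\[
L(w,x)+\frac{a_J}{\rho}H(\nabla p,x)\le w\cdot\nabla p\qquad\text{a.e.\ in }\{g>0\}.
\]
Let $B$ and $J$ range over the admissible balls and intervals with rational parameters, with $\theta'>0$ in the interior of $J$. At a.e.\ point of $\{\rho>0\}$ we can let $J$ shrink to $\{p(x,t)\}$, so that $a_J/\rho\to1$. Thus $L(w,x)+H(\nabla p,x)\le w\cdot\nabla p$, which is (c).
\end{proof}

\section{Uniqueness of Entropy Solutions}\label{sec:unique}

We first compare an arbitrary entropy solution with one that has no vacuum. We double the space, level and time variables, and we remove the three regularizations in that order. Because the spatial one goes first, continuity in $x$ is enough and the boundary contributes nothing.

\begin{prop}\label{prop:stab}
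Assume \ref{s2}. Let $\rho_1$ and $\rho_2$ be entropy solutions, with $\rho_2$ bounded below by a positive constant. Then $t\mapsto\norm{\rho_1(t)-\rho_2(t)}_{L^1(\Omega)}$ is nonincreasing.
\end{prop}
\begin{proof}
Let $\rho_2\ge2\sigma>0$ and $\rho_1,\rho_2\le M$. Throughout the proof $\{i,j\}=\{1,2\}$. The set
\[
K=\{(k,x)\in\R\times\Ob:\sigma\le a(k,x)\le M+1\}
\]
is compact. Let $\fm_i$ be the restriction of $\fn_i/a$ to $\{(k,x)\in K\}$. It is a finite measure on $\R\times\Omega_T$. The function $\chi_2$ is constant on each of the open sets $\{a<2\sigma\}$ and $\{a>M\}$. By a partition of unity, Lemma \ref{lem:shift} therefore holds for $\rho_2$ at all levels $k\in\R$, with $\fm_2$ in place of $\fn_2/a$.

Choose $N$ such that $k>-N+1$ on $K$, and let $P_i=\max(p_i,-N)$. These functions are bounded, and $P_2=p_2$.

\medskip

\emph{Step 1: the test functions.} Let $\theta_1$ be smooth, odd and nondecreasing, with $\theta_1=1$ on $[1,\infty)$, and let $\theta(r)=\theta_1(r/\delta)$. Fix a nonnegative $\varphi\in C_c^\infty((0,T)^2)$, and put $\varphi_1(t,t')=\varphi(t,t')$ and $\varphi_2(t,t')=\varphi(t',t)$.

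Gluing the inward directions of the boundary charts with a partition of unity, we find $b\in C_c^\infty(\R^d;\R^d)$ such that $\overline B_\ve(x+\ve b(x))\subset\Omega$ for all $x\in\Ob$ and all small $\ve$. Multiply $b$ by a cutoff with values in $[0,1]$ that equals $1$ where $\dist(x,\partial\Omega)\le\lambda/2$ and $0$ where $\dist(x,\partial\Omega)\ge\lambda$. The resulting field $b_\lambda$ has the same property when $\ve$ is small in terms of $\lambda$. With an even mollifier $\eta_0$ supported in $B_1$, let
\[
\eta(x,y)=\ve^{-d}\eta_0\Big(\frac{y-x}{\ve}-b_\lambda(x)\Big),\qquad q=(\nabla_x+\nabla_y)\eta .
\]
For $x\in\Ob$, the function $\eta(x,\cdot)$ is a probability density with compact support in $\Omega\cap B_{C\ve}(x)$. Also $\int\eta(x,y)\,dx\le C$, where $C$ is independent of $\lambda$ and $\ve$. Moreover $|q|\le C_\lambda\ve^{-d}$ and $\int q(x,y)\,dy=0$.

In \eqref{EI} for $\rho_i$ we use the test function
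\[
\Theta_i(k,x,t)=\int_{\Omega_T}\theta\big(k-P_j(y,t')\big)\,\eta(x,y)\,\varphi_i(t,t')\,dy\,dt' .
\]
We take $\delta<1$ and $\ve$ so small that $(k,y)$ lies in the interior of $K$ whenever $|k-p_2(x,t)|\le\delta$ and $y\in\Omega\cap B_{C\ve}(x)$. Below, $o(1)$ refers to $\ve\to0$ with $\delta$, $\lambda$ and $\varphi$ fixed.

\medskip

\emph{Step 2: the flux terms.} Fix $(x,t)$ with $\rho_i(x,t)>0$. Write $\kappa=p_i(x,t)$ and $v=w_i(x,t)$; we may assume $L(v,x)<\infty$. Let
\[
F(k,y,t')=\theta'(\kappa-k)\,\eta(x,y)\,\varphi_i(t,t')\ge0 .
\]
We have $\theta(\kappa-P_j)=1-\int\theta'(\kappa-k)\chi_j(k,\cdot)\,dk$. The truncation plays no role here: $P_2=p_2$, and for $j=1$ only levels $k>-N$ occur. Writing $\nabla_x\eta=q-\nabla_y\eta$, we get
\begin{equation}\label{flux}
\big(v\cdot\nabla_x\Theta_i+L(v,x)\,\partial_k\Theta_i\big)(\kappa,x,t)=R_i(x,t)-\big\langle v\cdot\nabla\chi_j+L(v,x)\,\partial_k\chi_j,\,F\big\rangle,
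\end{equation}
where
\[
R_i(x,t)=\int_{\Omega_T}\big(\theta(\kappa-P_j(y,t'))-\theta(\kappa-P_j(x,t'))\big)\,v\cdot q(x,y)\,\varphi_i(t,t')\,dy\,dt' .
\]
Up to a constant independent of $\ve$, $|R_i|$ is at most $|v|$ times
\[
\ve^{-d}\int_0^T\!\!\int_{\Omega\cap B_{C\ve}(x)}|P_j(y,t')-P_j(x,t')|\,dy\,dt' .
\]
This function of $x$ is bounded and tends to $0$ in $L^1(\Omega)$. Since $\rho_iw_i\in L^1$, we get $\int\rho_i|R_i|=o(1)$.

Lemma \ref{lem:shift} applies on the support of $F$. With $\omega=\omega(C\ve)$, it bounds the pairing in \eqref{flux} from above by $(1+\omega)\int F\,d\fm_j+C\omega/\delta$. Notice that the velocity has disappeared from this bound. Multiply \eqref{flux} by $\rho_i$ and integrate. The terms containing $\omega$ are $o(1)$, and \eqref{EI} yields
\begin{equation}\label{TAB}
T_i+A_i\le B_i+o(1),
\end{equation}
where $T_i=-\int\partial_tS_i(\rho_i,x,t)$, $A_i=\int a\,\partial_k\Theta_i\,d\fm_i$, and
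\[
B_i=\int\!\!\int_{\Omega_T}\rho_i(x,t)\,\theta'\big(P_i(x,t)-k\big)\,\eta(x,y)\,\varphi_i(t,t')\,dx\,dt\,d\fm_j(k,y,t').
\]
We have replaced $p_i$ by $P_i$, which is allowed because $k>-N+1$ on $K$.

\medskip

\emph{Step 3: cancellation of the dissipation measures.} Since $\theta'$ is even,
\[
B_i-A_j=\int\!\!\int_{\Omega_T}\theta'\big(P_i(x,t)-k\big)\big[\rho_i(x,t)\eta(x,y)-a(k,y)\eta(y,x)\big]\varphi_i(t,t')\,dx\,dt\,d\fm_j(k,y,t').
\]
The region $\dist(y,\partial\Omega)<2\lambda$ contributes at most $C\delta^{-1}\fm_j(\{\dist(y,\partial\Omega)<2\lambda\})$. This tends to $0$ with $\lambda$, because $\fm_j$ is a finite measure carried by $\{y\in\Omega\}$.

In the remaining region, $\eta(x,y)=\eta(y,x)=\ve^{-d}\eta_0((x-y)/\ve)$ for small $\ve$. Where $\theta'(P_i-k)\ne0$ we have $\rho_i=a(P_i,x)$. By \ref{s2}, $a$ is Lipschitz in $k$ near $K$, say with constant $\Lambda$. So for small $\delta$,
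\[
|\rho_i(x,t)-a(k,y)|\le\Lambda|P_i(x,t)-k|+o(1)
\]
uniformly on the support of the integrand. This region therefore contributes at most $\Lambda\int|r|\theta'(r)\,d\nu^\ve_j(r)+o(1)$, where $\nu_j^\ve$ is the image of
\[
\ve^{-d}\eta_0\big((x-y)/\ve\big)\,\varphi_i(t,t')\,dx\,dt\,d\fm_j(k,y,t')
\]
under the map $r=P_i(x,t)-k$.

The measures $\nu^\ve_j$ have bounded masses and supports, and they do not depend on $\delta$ or $\lambda$. Choose one sequence $\ve\to0$ along which $\nu_1^\ve+\nu_2^\ve$ converges weakly to a measure $\nu$. Adding \eqref{TAB} for $i=1,2$, we obtain
\begin{equation}\label{sumT}
\limsup_{\lambda\to0}\ \limsup_{\ve\to0}\ (T_1+T_2)\le\Lambda\int|r|\,\theta'(r)\,d\nu(r).
\end{equation}
The function $|r|\theta'(r)$ is bounded uniformly in $\delta$ and vanishes unless $0<|r|<\delta$. Hence the right side of \eqref{sumT} tends to $0$ as $\delta\to0$.

\medskip

\emph{Step 4: the time terms.} Let $G(r,\kappa,x)=\int_0^r\theta(\partial_zs(z,x)-\kappa)\,dz$. For $r\le M$ it is Lipschitz in $\kappa$. As $\ve\to0$, we therefore have
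\[
T_i\to-\int G\big(\rho_i(x,t),P_j(x,t'),x\big)\,\partial_t\varphi_i(t,t')\,dx\,dt\,dt' ,
\]
and this limit does not depend on $\lambda$. As $\delta\to0$, $G$ converges boundedly to $|r-a(\kappa,x)|-a(\kappa,x)$.

We have $a(P_2,x)=\rho_2$, and $a(P_1,x)=\max(\rho_1,a(-N,x))$ with $a(-N,x)\le\sigma\le\rho_2$. In both cases the limit of $G$ differs from $|\rho_i(x,t)-\rho_j(x,t')|$ by a function independent of $t$. Such a function integrates to zero against $\partial_t\varphi_i$. Thus \eqref{sumT} gives
\[
-\int_0^T\!\!\int_0^T\norm{\rho_1(t)-\rho_2(t')}_{L^1(\Omega)}\,(\partial_t+\partial_{t'})\varphi(t,t')\,dt\,dt'\le0 .
\]
Take $\varphi(t,t')=\psi(t)\zeta(t-t')$, where $\psi\in C_c^\infty(0,T)$ is nonnegative and $\zeta$ is a mollifier. Let $\zeta$ tend to a Dirac mass. Since $\rho_i\in C([0,T];L^1(\Omega))$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
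Let $k_j$ decrease strictly to the constant $\partial_zs(0,\cdot)$ of \ref{s3}. The functions $a(k_j,\cdot)$ are continuous and positive on $\Ob$, and they decrease to $0$. Given a bounded $\rho_0\ge0$, let $\rho^{(j)}$ be an entropy solution produced by Theorem \ref{thm:conv} from the datum $\max(\rho_0,a(k_j,\cdot))$. By Proposition \ref{prop:contr}, $\rho^{(j)}\ge\min_{\Ob}a(k_j,\cdot)>0$. If $\rho$ is any entropy solution with initial value $\rho_0$, Proposition \ref{prop:stab} gives
\[
\sup_{0\le t\le T}\norm{\rho(t)-\rho^{(j)}(t)}_{L^1}\le\norm{a(k_j,\cdot)}_{L^1}\to0 .
\]
Hence $\rho$ is unique, and by Theorem \ref{thm:conv} the whole family $\rho^\tau$ converges to it.

Time translates of entropy solutions are entropy solutions, so $\mathcal S_t$ is a semigroup. It inherits the contraction of Proposition \ref{prop:contr} and extends by density. For $\rho_0\in X$, replacing $\rho_0$ by $\min(\rho_0,j)$ changes both $\rho^\tau(t)$ and $\mathcal S_t\rho_0$ by at most $\norm{(\rho_0-j)_+}_{L^1}$. Letting $j\to\infty$ proves the last assertion.
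\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
By Theorem \ref{thm:unique}, we can choose $\tau_j$ decreasing strictly to $0$ with the following property. The scheme with step $\tau_j$ and the action cost of $H_j$ stays within $1/j$ of the entropy solution for $H_j$, in $L^1(\Omega)$ and uniformly on $[0,T]$. By Lemma \ref{lem:action}, these costs satisfy \ref{c1}--\ref{c2} for $H$. So, by Theorem \ref{thm:unique} again, the same discrete solutions converge to the entropy solution for $H$.
\end{proof}

\end{document}
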